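\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\hb}{\widehat{\beta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newcommand{\gdot}[2]{\fill ({#1},{#2}) circle (1.3pt);}
\newcommand{\gline}[1]{\draw[thick] (-1.3,0)--(#1,0);\gdot{#1}{0}}
\newcommand{\gband}[2]{\draw[thick] (#1,0)--(#2,0);\gdot{#1}{0}\gdot{#2}{0}}
\newcommand{\garc}[1]{\draw[thick] (#1,-0.45)--(#1,0.45);\gdot{#1}{0.45}\gdot{#1}{-0.45}}
\newcommand{\gbent}[3]{\draw[thick] ({#1-0.25},#3)--(#1,#2)--({#1+0.25},#3);\gdot{#1-0.25}{#3}\gdot{#1+0.25}{#3}}
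\newcommand{\gpic}[1]{\begin{tikzpicture}#1\end{tikzpicture}}

\begin{document}

\title[Spectrum of the genus $3$ Lam\'e operator]
{A short proof of Fu's theorem on the spectrum of the genus $3$ Lam\'e operator along $\mathrm{Re}\,\tau=1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Lam\'e operator
\[L=\frac{d^2}{dx^2}-12\wp(x+z_0;\tau)\quad\text{in }L^2(\R,\CC),\qquad \tau=\tfrac12+ib.\]
E.~Fu described ten types of graphs formed by its spectrum as $b>0$ varies. We give a short, self-contained proof of this theorem. The signs of a cubic polynomial show where the spectrum leaves the real axis, and a count of the ends of a forest then determines the graph. The proof uses neither the mean field equation nor monotonicity theorems for modular forms, and it needs no computer calculation. Fu's cubic criterion for intersection points is obtained on the way.
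\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $\tau$ in the upper half plane $\HH$, let $\wp(z)=\wp(z;\tau)$ be the Weierstrass function of the lattice $\Z+\Z\tau$. With $\omega_1=1$, $\omega_2=\tau$, $\omega_3=1+\tau$ and $e_k=\wp(\omega_k/2)$, it satisfies
\[
\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3)=4\wp^3-g_2\wp-g_3 .
\]
We also use the quasi-period $\eta_1=\zeta(z+1)-\zeta(z)$, where $\zeta'=-\wp$.

The Lam\'e operator of genus $g\in\mathbb N$ is
\[
L^g_\tau=\frac{d^2}{dx^2}-g(g+1)\wp(x+z_0;\tau)\quad\text{in }L^2(\R,\CC),
\]
where the line $z_0+\R$ avoids the lattice. It is classical that every solution of $y''=(g(g+1)\wp+\la)y$ is meromorphic in $\CC$. Hill's discriminant $\Delta(\la)$ is the trace of $y(z)\mapsto y(z+1)$ on the space of solutions. It is a nonconstant entire function, and Rofe-Beketov's theorem \cite{RB} states that
\begin{equation}\label{eq-RB}
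\sigma(L^g_\tau)=\Delta^{-1}([-2,2]).
\end{equation}

This set is a finite union of analytic arcs \cite{GW}. For $\mathrm{Re}\,\tau=0$ the arcs are $g+1$ real intervals, a fact going back to Ince \cite{Ince}. For other $\tau$ they may leave the real axis and cross. The case $g=1$ is treated in \cite{BG,GW2,HHV}. For $g=2$, Chen, Fu and Lin \cite{CFL} found nine types of graphs along $\mathrm{Re}\,\tau=\frac12$.

The case $g=3$ was studied by Fu \cite{Fu}. The three theorems below are from that paper, and our purpose is to prove them more simply. The spectral polynomial is
\[
Q(\la)=\la R_1(\la)R_2(\la)R_3(\la),\qquad R_k(\la)=\la^2-6e_k\la+15(3e_k^2-g_2).
\]
Let $d(\la)$ be the number of semi-arcs of the spectrum that meet at $\la$. One calls $\la$ an \emph{inner intersection point} if $d(\la)$ is even and at least $4$.

\begin{theorem}[{\cite[Theorem 1.1]{Fu}}]\label{thm-inner}
For every $\tau\in\HH$, a point of $\sigma(L^3_\tau)$ at which $Q\ne0$ is an inner intersection point exactly when it is a zero of
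\[
f(\la)=\tfrac4{15}\la^3+\tfrac85\eta_1\la^2-3g_2\la+9g_3-6\eta_1g_2 .
\]
\end{theorem}

Now take $\tau=\frac12+ib$ with $b>0$, write $L^3_b=L^3_\tau$, and let $\vt_\pm$ be the zeros of $R_1$. The next statement is the part of \cite[Theorem 1.2]{Fu} that enters the main theorem.

\begin{theorem}\label{thm-zeros}
The polynomial $R_2R_3$ is positive on $\R$. There is $\beta>\frac12$ such that, with $\hb=1/(4\beta)$,
\begin{enumerate}
\item[(z1)] $\vt_-=\vt_+=3e_1$ for $b\in\{\hb,\beta\}$, with $e_1<0$ at $\hb$ and $e_1>0$ at $\beta$;
\item[(z2)] $\vt_-<3e_1<\vt_+<0$ for $b<\hb$;
\item[(z3)] $0<\vt_-<3e_1<\vt_+$ for $b>\beta$;
\item[(z4)] $\vt_-=\overline{\vt_+}\notin\R$ for $\hb<b<\beta$.
\end{enumerate}
\end{theorem}

In the main theorem, $\sigma_j(x)$ with $j=1,2,3$ stands for a simple arc that is symmetric about $\R$ and meets $\R$ only at $x$. The symbol $\sigma_4$ stands for a simple arc in $\HH\cup\R$. Arcs with different indices are disjoint. The numbers $\la_-,\la_-'<0$ and $\la_+>0$ are zeros of $f$, and $x_+$ is some positive number.

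\begin{theorem}[{\cite[Theorem 1.3]{Fu}}]\label{thm-main}
The spectrum $\sigma=\sigma(L^3_b)$ is symmetric about $\R$ for all $b>0$. There are constants $0<k_1<\hb<\alpha<\beta$ and $\varepsilon,\delta>0$ for which it has the following form.
\begin{enumerate}
\item For $0<b<k_1$, and some $x_-\in(\vt_-,\vt_+)$,
\[\sigma=(-\infty,\vt_-]\cup[\vt_+,0]\cup\sigma_1(x_+)\cup\sigma_2(x_-).\]
\item For $b=k_1$,
\[\sigma=(-\infty,\vt_-]\cup[\vt_+,0]\cup\sigma_1(x_+)\cup\sigma_2(\vt_-).\]
\item For $k_1<b<\hb$,
\[\sigma=(-\infty,\vt_-]\cup[\vt_+,0]\cup\sigma_1(x_+)\cup\sigma_2(\la_-),\qquad\la_-<\vt_-.\]
\item For $b=\hb$,
\[\sigma=(-\infty,0]\cup\sigma_1(x_+)\cup\sigma_2(\la_-),\qquad\la_-<3e_1.\]
\item For $\hb<b<\alpha$, the zeros of $f$ are $\la_-<\la_-'<0<\la_+$, and
\[\sigma=(-\infty,0]\cup\sigma_1(x_+)\cup\sigma_2(\la_-)\cup\sigma_3(\la_-').\]
\item For $b=\alpha$,
\[\sigma=(-\infty,0]\cup\sigma_1(x_+)\cup\sigma_4\cup\overline{\sigma_4},\qquad\sigma_4\cap\R=\{\la_-\}.\]
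\item For $\alpha<b<\alpha+\varepsilon$,
\[\sigma=(-\infty,0]\cup\sigma_1(x_+)\cup\sigma_4\cup\overline{\sigma_4},\qquad\sigma_4\cap\R=\emptyset.\]
\item For $\beta-\delta\le b<\beta$,
\[\sigma=(-\infty,0]\cup\sigma_1(\la_-)\cup\sigma_4\cup\overline{\sigma_4},\qquad\sigma_4\cap\R=\emptyset.\]
\item For $b=\beta$,
\[\sigma=(-\infty,0]\cup\sigma_1(3e_1)\cup\sigma_2(\la_-).\]
\item For $b>\beta$,
\[\sigma=(-\infty,0]\cup[\vt_-,\vt_+]\cup\sigma_1(\la_+)\cup\sigma_2(\la_-),\qquad\vt_-<\la_+<\vt_+.\]
\end{enumerate}
Here $\overline{\sigma_4}$ is the mirror image of $\sigma_4$ in $\R$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tabular}{ccccc}
\gpic{\gline{-0.8}\gband{-0.35}{0}\garc{0.3}\garc{-0.57}}&
\gpic{\gline{-0.8}\gband{-0.35}{0}\garc{0.3}\garc{-0.8}}&
\gpic{\gline{-0.7}\gband{-0.35}{0}\garc{0.3}\garc{-0.95}}&
\gpic{\gline{0}\gdot{-0.5}{0}\garc{0.3}\garc{-0.95}}&
\gpic{\gline{0}\garc{0.3}\garc{-0.9}\garc{-0.5}}\\
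(1)&(2)&(3)&(4)&(5)\\[8pt]
\gpic{\gline{0}\garc{0.3}\gbent{-0.7}{0}{0.45}\gbent{-0.7}{0}{-0.45}}&
\gpic{\gline{0}\garc{0.3}\gbent{-0.7}{0.3}{0.3}\gbent{-0.7}{-0.3}{-0.3}}&
\gpic{\gline{-0.4}\garc{-0.85}\gbent{0.05}{0.3}{0.3}\gbent{0.05}{-0.3}{-0.3}}&
\gpic{\gline{-0.4}\garc{-0.85}\garc{0.1}\gdot{0.1}{0}}&
\gpic{\gline{-0.4}\garc{-0.85}\garc{0.1}\gband{-0.15}{0.35}}\\
(6)&(7)&(8)&(9)&(10)
\end{tabular}
\caption{Schematic graphs of the ten cases.}
\end{figure}

\begin{remark}
As in \cite{Fu}, $\beta$ and $\hb$ are the zeros of the discriminant of $R_1$, and $\alpha$ is the first zero of the discriminant of $f$ after $\hb$. The equations of Sections \ref{sec-zeros} and \ref{sec-proof} give $\beta\approx1.0994$, $\hb\approx0.2274$, $\alpha\approx0.2320$ and $k_1\approx0.199$. The decimals printed in \cite{Fu} for the first three constants ($1.0979$, $0.2277$, $0.23217$) are slightly different. None of these decimals is used below. The range of $b$ between (7) and (8) is left open in \cite{Fu}, and we do not treat it.
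\end{remark}

The proof in \cite{Fu} draws on the geometry of the Lam\'e curve, the structure theorem of \cite{GW}, a theorem of Chen and Lin on cusps \cite{CL}, and monotonicity theorems for $e_1$, $g_2$ and $\eta_1$. Cases (1)--(3) and (8) rest on a count of solutions of a mean field equation, which uses \cite{Fu2}, and the transition at $\alpha$ is established numerically. We need only \eqref{eq-RB} and textbook facts. In each case other than (7) and (8), we find as many arcs rising from $\R$ as $Q$ has zeros in $\HH$, and this forces the graph for that value of $b$. Cases (7) and (8) then follow from (6) and (9) by continuity.

Several ingredients are known, and we reprove them in the form we need. The product of solutions in Section \ref{sec-pre} is Hermite's \cite[\S23.7]{WW}. The hyperelliptic integral for $\Delta$ is standard in finite-gap theory; see Takemura \cite{T}. When $Q$ has simple zeros, formula \eqref{eq-d} for $d(\la)$ is due to Batchenko and Gesztesy \cite[Theorem 1.1]{BG}. Shin \cite{Shin} showed that real critical points of $\Delta$ produce non-real arcs. The absence of closed curves in the spectrum is in \cite{GW2}. Combining it with symmetry and the list of endpoints is the method of \cite{CFL,Fu}, and for $b\ge\beta$ we use the same signs of $f$ as Fu does. The savings come from locating the crossings of the gaps directly (Lemma \ref{lem-real}), from the count in Lemma \ref{lem-count}, and from the normal form \eqref{eq-Pc} of the cubic.

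\section{Spectral theory of the Lam\'e operator}\label{sec-pre}

Throughout, $\sigma=\sigma(L^3_\tau)$. We first note that $\la,R_1,R_2,R_3$ are pairwise coprime. Indeed, for $\{i,j,k\}=\{1,2,3\}$ we have $R_k(0)=-15(e_i-e_j)^2\neq0$ and
\[
R_i-R_j=-3(e_i-e_j)(2\la+15e_k),\qquad R_i(-\tfrac{15}2e_k)=-\tfrac{15}4(e_i-e_j)^2\ne0 .
\]

\subsection{Two identities for the discriminant}
Put $v=12\wp(z)+\la$ and
\[
F(z)=\la^3-6\wp\,\la^2+15(3\wp^2-g_2)\la-\tfrac{225}4\wp'^2 .
\]
Then
\begin{equation}\label{eq-third}
F'''=4vF'+2v'F .
\end{equation}
To check this, write $F=\sum F_j\la^{3-j}$ and $F_4=0$. The claim is that $4F_{j+1}'=F_j'''-48\wp F_j'-24\wp'F_j$. For $j=0,1,2$, both sides equal $-24\wp'$, $360\wp\wp'$ and $-225(12\wp^2-g_2)\wp'$ respectively. The case $j=3$ holds because $\wp'$ solves $y''=12\wp y$, and the square of any solution of $y''=vy$ satisfies \eqref{eq-third}.

The means of $\wp$, $\wp^2$ and $\wp'^2$ over $[z_0,z_0+1]$ are $-\eta_1$, $g_2/12$ and $(2\eta_1g_2-3g_3)/5$. The last two are found by integrating $\wp''=6\wp^2-\frac12g_2$ and $(\wp\wp')'=\frac52\wp'^2+g_2\wp+\frac32g_3$. Hence the cubic $f$ is a multiple of the mean of $F$:
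\begin{equation}\label{eq-P}
P(\la):=\int_{z_0}^{z_0+1}F\,dz=\tfrac{15}4f(\la).
\end{equation}

\begin{proposition}\label{prop-id}
There is an entire function $D(\la)$, jointly continuous in $(\la,\tau)$, such that
\begin{equation}\label{eq-id}
\Delta^2-4=QD^2,\qquad 2\Delta'=PD .
\end{equation}
\end{proposition}

\begin{proof}
Let
\[
X=\begin{pmatrix}0&1\\ v&0\end{pmatrix},\qquad
W=\begin{pmatrix}-\frac12F'&F\\ vF-\frac12F''&\frac12F'\end{pmatrix}.
\]
Equation \eqref{eq-third} says that $W'=XW-WX$. Thus $W(z)=\Psi(z)W(z_0)\Psi(z)^{-1}$, where $\Psi'=X\Psi$ and $\Psi(z_0)=I$. In particular
\[-\det W=vF^2+\tfrac14F'^2-\tfrac12FF''\]
is independent of $z$. It is a monic polynomial of degree $7$ in $\la$. At $z=\omega_k/2$ we have $F=\la R_k$ and $F'=0$, so it is divisible by each $\la R_k$. Therefore $-\det W=Q$.

Since $W$ is periodic, the monodromy matrix $M=\Psi(z_0+1)$ commutes with $W(z_0)$. The latter is traceless, and it is nonzero because $F\not\equiv0$. Hence
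\[
2M=\Delta I+D\,W(z_0)
\]
for a unique scalar $D$, which is holomorphic in $\la$ and continuous in $(\la,\tau)$. Taking determinants gives the first identity. By variation of constants, $\partial_\la M=M\int\Psi^{-1}(\partial_\la X)\Psi\,dz$, with the integral over $[z_0,z_0+1]$. Taking traces gives
\[
2\Delta'=\int\tr\big((\Delta I+DW)\,\partial_\la X\big)\,dz=D\int F\,dz=DP.\qedhere
\]
\end{proof}

In particular, all zeros of $Q$ and of $D$ lie in $\sigma$. Away from the zeros of $Q$, the first identity lets us write $\Delta\pm D\sqrt Q=2e^{\pm A}$ locally. The second one then gives
\begin{equation}\label{eq-A}
\Delta=2\cosh A,\qquad A'=\frac{P}{2\sqrt Q}.
\end{equation}

\subsection{Global properties of the spectrum}

\begin{lemma}\label{lem-global}
Let $\tau=\frac12+ib$. Then $P,Q,\Delta,D$ are real on $\R$, and $\sigma$ is symmetric about $\R$. Moreover, $\sigma$ contains no Jordan curve, and $\sigma\setminus\R$ is bounded.
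\end{lemma}

\begin{proof}
The lattice is invariant under conjugation. So $e_1,g_2,g_3,\eta_1$ are real and $e_3=\overline{e_2}$, and the map $y(z)\mapsto\overline{y(\bar z)}$ shows that $\Delta(\bar\la)=\overline{\Delta(\la)}$. With $D=2\Delta'/P$, this proves the first sentence. If $\sigma$ contained a Jordan curve, then $\mathrm{Im}\,\Delta$ would vanish inside it by the maximum principle, and $\Delta$ would be constant.

Near $\infty$, the function $P/(2\sqrt Q)$ is $\frac12\la^{-1/2}$ times a real power series in $1/\la$ with constant term $1$. Termwise integration gives a primitive $\sqrt w$, where $w=\la+O(1)$ is holomorphic and injective for large $|\la|$, and $w(\bar\la)=\overline{w(\la)}$. By \eqref{eq-A}, $\Delta=2\cosh(\sqrt w+C)$. One turn around $\infty$ changes the sign of $\sqrt w$, so $\sinh C=0$ and $\Delta=\pm2\cosh\sqrt w$. If $\la\in\sigma$ is large, it follows that $w(\la)$ is real. Then $w(\bar\la)=w(\la)$, and so $\la\in\R$.
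\end{proof}

\section{Intersection points}\label{sec-inner}

\subsection{The number of semi-arcs}
Let $\la_0\in\sigma$. In a suitable local coordinate $\xi$ we have $\Delta-\Delta(\la_0)=\pm\xi^j$ with $j\ge1$. So near $\la_0$ the set $\sigma$ is a star of $2j$ semi-arcs if $\Delta(\la_0)\ne\pm2$, and of $j$ semi-arcs otherwise. Write $\ord$ for the order of vanishing at $\la_0$. By \eqref{eq-id}, $j=1+\ord P+\ord D$. In the first case $\ord Q=\ord D=0$. In the second case
\begin{equation}\label{eq-d0}
d(\la_0)=j=\ord Q+2\ord D ,
\end{equation}
and we subtract this from the expression for $2j$. In both cases we obtain
\begin{equation}\label{eq-d}
d(\la_0)=2+2\ord P-\ord Q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-inner}]
If $Q(\la_0)\neq0$, then $d(\la_0)=2+2\ord f$ by \eqref{eq-P} and \eqref{eq-d}.
\end{proof}

\subsection{Intersections with the real axis}
From now on $\tau=\frac12+ib$. At a real point of $\sigma$ the coordinate $\xi$ can be taken real on $\R$, so each semi-arc is either real or enters an open half plane. A semi-arc that goes from $x\in\R$ into $\HH$ will be called a \emph{branch at $x$}. Let
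\[
S=\text{the closure of }\{x\in\R: Q(x)<0\}.
\]

\begin{lemma}\label{lem-real}
We have $S\subset\sigma$, and the following hold.
\begin{enumerate}
\item[(a)] If $x\in\R$ is a simple zero of $Q$, or if $Q(x)<0$, then there are exactly $\ord_xP$ branches at $x$.
\item[(b)] At each real $x\in\sigma\setminus S$ there are exactly $d(x)/2\geq1$ branches.
\item[(c)] Let $Q>0$ on $(l,l')$, where $l$ is a simple zero of $Q$, and $l'$ is a simple zero or $+\infty$. Then $\sigma\cap(l,l')$ is the set of zeros in $(l,l')$ of
\[U(x)=\int_l^x\frac{P}{2\sqrt Q}\,d\la .\]
This set is nonempty if $P(l)<0$ and either $l'=+\infty$ or $P(l')<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-id}, a real point lies in $\sigma$ exactly when $QD^2\le0$ there. So $\sigma\cap\R$ consists of $S$ and isolated points. In (a), the number of real semi-arcs at $x$ is $2-\ord_xQ$, and in (b) it is $0$. The other semi-arcs come in conjugate pairs. Together with \eqref{eq-d}, this gives (a) and (b).

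In (c), we have $\Delta(l)=\pm2$, so \eqref{eq-A} gives $\Delta=\pm2\cosh U$ on $(l,l')$. This identifies $\sigma\cap(l,l')$. If $P(l)<0$, then $U<0$ just to the right of $l$. If $l'=+\infty$, then $U\to+\infty$. If $l'$ is finite, then $\Delta(l')=\pm2$ forces $U(l')=0$, and $P(l')<0$ makes $U>0$ just to the left of $l'$. In either case $U$ changes sign.
\end{proof}

Let $n$ be the number of zeros of $Q$ in $\HH$, counted with multiplicity.

\begin{lemma}\label{lem-count}
\textup{(a)} If $\sigma$ has at least $n$ branches, then it has exactly $n$, and $\sigma\cap\HH$ consists of $n$ disjoint simple arcs. Each starts with a branch and ends at a zero of $Q$.

\textup{(b)} If $n=3$, there is exactly one branch, and $\sigma\cap\HH$ is disconnected, then $\sigma\cap\HH$ consists of two disjoint simple arcs. One is as in \textup{(a)}, and the other joins two zeros of $Q$ in $\HH$.
\end{lemma}

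\begin{proof}
By Lemma \ref{lem-global} and the local description of $\sigma$, the closure of $\sigma\cap\HH$ is a finite graph without cycles. So each component of $\sigma\cap\HH$ is a finite tree. It has at least two ends, and it is a simple arc if it has exactly two. An end is either a branch or a point of $\HH$ with $d=1$. By \eqref{eq-d}, such a point is a zero of $Q$.

No component contains two branches. Otherwise the path joining them, or its union with its mirror image, would be a Jordan curve in $\sigma$. Hence every component has an end at a zero of $Q$ in $\HH$. In (a), the components of $n$ branches already use all $n$ zeros, one each. So they have no further ends, and there is no further component. In (b), there are at least two components and at most four ends in total. So there are exactly two components, with two ends each.
\end{proof}

In both situations, $\sigma$ is the union of $S$, these arcs with their endpoints, and their mirror images. This is because every real point of $\sigma\setminus S$ carries a branch. An arc that starts at $x\in\R$ forms, with its mirror image, an arc of the kind denoted by $\sigma_j(x)$.

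\section{Zeros of the spectral polynomial}\label{sec-zeros}

For $0<m<1$, let
\[
K=K(m)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-m\sin^2\theta}},\qquad
E=\int_0^{\pi/2}\sqrt{1-m\sin^2\theta}\,d\theta ,
\]
and put
\[
c=1-2m,\qquad h=\frac{2E}{K}-1,\qquad r=4K^2 .
\]
In this notation, the classical formulas for a rhombic lattice with real period $1$ \cite[\S18.9]{AS} are $b=K(1-m)/(2K(m))$ and
\begin{equation}\label{eq-rhombic}
\begin{aligned}
e_1&=\tfrac23rc,&\qquad g_2&=\tfrac43r^2(4c^2-3),\\
\eta_1&=r\big(h-\tfrac23c\big),& g_3&=\tfrac8{27}r^3c\,(9-8c^2).
\end{aligned}
\end{equation}
Since $K$ increases from $\pi/2$ to $\infty$, the map $b\mapsto c$ is an increasing homeomorphism of $(0,\infty)$ onto $(-1,1)$. Replacing $b$ by $1/(4b)$ changes the sign of $c$.

From now on we measure $\la$ in units of $r$ and keep $P,Q,R_k$ monic. This changes no sign or multiplicity, and it multiplies $U$ by a positive constant. The point $3e_1$ becomes $2c$, and \eqref{eq-rhombic} gives
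\begin{align}
R_1&=\la^2-4c\la+60(1-c^2),\label{eq-Rc}\\
P&=\la^3+a\la^2-3G\la+30c-6hG,\label{eq-Pc}
\end{align}
where
\[a=6h-4c,\qquad G=5(4c^2-3).\]

\begin{proof}[Proof of Theorem \ref{thm-zeros}]
On $\R$ we have $R_3=\overline{R_2}$. As $R_2$ and $R_3$ are coprime, $R_2R_3>0$ there. By \eqref{eq-Rc},
\[
\vt_\pm=2c\pm2s,\qquad s=\sqrt{16c^2-15}.
\]
Put $c_0=\sqrt{15}/4$, and let $\beta$ and $\hb$ correspond to $c=c_0$ and $c=-c_0$. The zeros $\vt_\pm$ are non-real, equal, or real and distinct according as $|c|<c_0$, $|c|=c_0$ or $|c|>c_0$. When they are real, they have the sign of $c$, because $R_1(0)>0$.
\end{proof}

It follows that $n=3$ for $\hb<b<\beta$ and $n=2$ otherwise, and that
\begin{equation}\label{eq-S}
S=\begin{cases}
(-\infty,\vt_-]\cup[\vt_+,0]&\text{if }b<\hb,\\
(-\infty,0]&\text{if }\hb\le b\le\beta,\\
(-\infty,0]\cup[\vt_-,\vt_+]&\text{if }b>\beta.
\end{cases}
\end{equation}

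The only transcendental quantity in \eqref{eq-Pc} is $h=h(c)$. We need the following facts about it.

\begin{lemma}\label{lem-h}
We have $c<h<1$, $\lim_{c\to-1}h=-1$, and
\[
h'=\frac{1-2ch+h^2}{2(1-c^2)}>0,\qquad 1+h>\tfrac45(1-c^2)^{1/4}.
\]
Moreover, $h<-\frac15$ for $c\le-\frac{\sqrt3}2$.
\end{lemma}

\begin{proof}
Comparing integrands gives $(1-m)K<E<K$, that is, $c<h<1$. As $m\to1$, we have $E\to1$ and $K\to\infty$. The formula for $h'$ follows from the standard derivatives
\[\frac{dK}{dm}=\frac{E-(1-m)K}{2m(1-m)},\qquad \frac{dE}{dm}=\frac{E-K}{2m}.\]

Let $\kappa=\sqrt{1-m}$. Gauss's formulas for the arithmetic-geometric mean \cite[\S17.6]{AS} state that $K=\pi/(2\,\mathrm{agm}(1,\kappa))$ and that $1-E/K$ is a series of positive terms beginning with $\frac12m+\frac14(1-\kappa)^2$. Since $\mathrm{agm}(1,\kappa)>\sqrt\kappa$ and $E>1$, they give
\[
\tfrac4\pi\sqrt\kappa<1+h<\tfrac12(1+\kappa)^2 .
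\]
The stated lower bound follows because $1-c^2<4\kappa^2$ and $\frac45\sqrt2<\frac4\pi$. If $c\le-\frac{\sqrt3}2$, then $\kappa^2=\frac12(1+c)<0.26^2$, and so $1+h<\frac12\cdot1.26^2<\frac45$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

We begin with the signs of $P$ at the real zeros of $Q$.

\begin{lemma}\label{lem-signs}\leavevmode
\begin{enumerate}
\item[(a)] If $|c|\ge\frac{\sqrt3}2$, then $P(0)$ has the sign of $c$.
\item[(b)] If $b>\beta$, then $P(\vt_-)<0<P(\vt_+)$.
\item[(c)] If $b=\hb$, then $P(2c)=0$ and $P'(2c)<0$.
\item[(d)] There is $k_1\in(0,\hb)$ such that, for all $b<\hb$,
\[P(\vt_+)<0,\qquad \operatorname{sign}P(\vt_-)=\operatorname{sign}(b-k_1).\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P(0)/30=c-h(4c^2-3)$ and $c<h<1$. For $c\ge\frac{\sqrt3}2$ this is at least $(1-c)(4c+3)>0$. For $c\le-\frac{\sqrt3}2$ it is at most $4c(1-c^2)<0$. This proves (a).

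Now let $|c|\geq c_0$, so that $0\le s<1$. Dividing \eqref{eq-Pc} by \eqref{eq-Rc} gives
\begin{equation}\label{eq-div}
P=(\la+6h)R_1+3(8ch-5)(\la-2c)+18hs^2,
\end{equation}
and therefore
\begin{equation}\label{eq-Ptheta}
P(\vt_\pm)=\pm6s\,\big(h(8c\pm3s)-5\big).
\end{equation}
For $c>c_0$, part (b) follows from
\[
h(8c\pm3s)>c(8c-3s)>8c^2-3s=5+\tfrac12(1-s)(5-s)>5 .
\]

Let $c\le-c_0$ and put $u=(1-s^2)^{1/4}=2(1-c^2)^{1/4}\in(0,1]$. Lemma \ref{lem-h} gives $h<0$ and $|h|<1-\frac25u$. Also $1-s\le u^4\le u^2$. Hence
\begin{equation}\label{eq-five}
\begin{aligned}
h(8c+3s)=|h|(8|c|-3s)&<(1-\tfrac25u)(5+3u^2)\\
&=5-\tfrac u5(6u^2-15u+10)<5,
\end{aligned}
\end{equation}
since the last quadratic has no real zero. For $s=0$ this proves (c), by \eqref{eq-div}. For $s>0$ it proves $P(\vt_+)<0$, by \eqref{eq-Ptheta}.

Finally, $h(8c-3s)=|h|(8|c|+3s)$ is a product of two positive, strictly decreasing functions of $c\in(-1,-c_0]$. It tends to $11$ as $c\to-1$, and it is less than $5$ at $-c_0$ by \eqref{eq-five}. Let $k_1$ be the value of $b$ at which it equals $5$. Then \eqref{eq-Ptheta} gives (d).
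\end{proof}

Next we follow the negative zeros of $P$ beyond $\hb$.

\begin{lemma}\label{lem-alpha}
There are $\alpha>\hb$ and $\varepsilon>0$ such that, for $\hb<b<\alpha+\varepsilon$, we have $c<-\frac{\sqrt3}2$ and $P$ has exactly one positive zero. On $(-\infty,0]$, it has two simple zeros if $b<\alpha$, one double zero if $b=\alpha$, and no zero if $b>\alpha$.
\end{lemma}

\begin{proof}
Let $-c_0\le c\le-\frac{\sqrt3}2$. Then $|c|>\frac45$, $1-c^2\ge\frac1{16}$ and $c<h<-\frac15$. Hence
\begin{equation}\label{eq-crude}
a<3,\qquad 8ch>1,\qquad 0<h'=\frac{1+h(h-2c)}{2(1-c^2)}<8 .
\end{equation}
Consider the continuous function $\Theta(c)=\max_{\la\le0}P(\la)$. Lemma \ref{lem-signs}(c) shows that $\Theta(-c_0)>0$. At $c=-\frac{\sqrt3}2$ we have $G=0$, so for $\la\le0$,
\[P\le\la^2(\la+3)+30c\le4+30c<0.\]
Thus $\Theta(-\frac{\sqrt3}2)<0$.

Between these two values of $c$ we have $P'(0)=-3G<0$. So $P$ has one positive and one negative critical point. The negative one, $\ell$, is smooth in $c$, and $\Theta=P(\ell)$. The equation $P'(\ell)=0$ reads $6(\ell^2-G)=4a|\ell|$. By \eqref{eq-Pc} and \eqref{eq-crude},
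\begin{align*}
\Theta'(c)=(\partial_cP)(\ell)&=6h'(\ell^2-G)-4\ell^2-120c\ell+30-240ch\\
&=4(ah'-30|c|)\,|\ell|-4\ell^2-30(8ch-1)<0 .
\end{align*}
So $\Theta$ vanishes exactly once, and we let $\alpha$ be the corresponding value of $b$. Since $P(0)<0$ and $P'(0)<0$, there is exactly one positive zero, and the sign of $\Theta$ determines the negative zeros as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The symmetry was proved in Lemma \ref{lem-global}, and the intervals in the theorem are given by \eqref{eq-S}. In the first two steps we exhibit $n$ branches. By Lemma \ref{lem-count}(a), these determine $\sigma$.

\medskip\noindent
\textbf{Step 1: The spectrum for $b\ge\beta$.}
Here $n=2$. Since $P(0)>0$, the cubic $P$ has a zero $\la_-<0$, which carries a branch by Lemma \ref{lem-real}(a). If $b=\beta$, the double zero $2c$ of $Q$ lies in $\sigma\setminus S$, so it carries a second branch by Lemma \ref{lem-real}(b). If $b>\beta$, Lemma \ref{lem-signs}(b) gives a zero $\la_+\in(\vt_-,\vt_+)$ of $P$, which carries a second branch by Lemma \ref{lem-real}(a). This proves (9) and (10).

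\medskip\noindent
\textbf{Step 2: The spectrum for $b\le\alpha$.}
Since $P(0)<0$, Lemma \ref{lem-real}(b),(c) gives a branch at some $x_+>0$. The table lists $n-1$ more. Its third column comes from Lemmas \ref{lem-signs} and \ref{lem-alpha}. Its last column follows from Lemma \ref{lem-real}(b),(c) in the first row, and from Lemma \ref{lem-real}(a) in the other rows. In the third and fourth rows we also use $P(-\infty)=-\infty$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
&n&\text{information on }P&\text{further branches}\\ \hline
b<k_1&2&P(\vt_-)<0,\ P(\vt_+)<0&\text{one in }(\vt_-,\vt_+)\\
b=k_1&2&P(\vt_-)=0&\text{one at }\vt_-\\
k_1<b<\hb&2&P(\vt_-)>0&\text{one at a zero }\la_-<\vt_-\\
b=\hb&2&P(2c)=0>P'(2c)&\text{one at a zero }\la_-<2c\\
\hb<b<\alpha&3&\text{zeros }\la_-<\la_-'<0<\la_+&\text{one at each of }\la_-,\la_-'\\
b=\alpha&3&\text{double zero }\la_-<0&\text{two at }\la_-
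\end{array}
\]
This proves (1)--(6). In (6), $\sigma_4$ is the union of the two arcs that rise from $\la_-$.

\medskip\noindent
\textbf{Step 3: The spectrum just above $\alpha$ and just below $\beta$.}
Here $n=3$, and we check the other two hypotheses of Lemma \ref{lem-count}(b).

Let $b_*\in\{\alpha,\beta\}$. By (6) and (9), the arc $\sigma_1$ at $b_*$ has a bounded open neighborhood $\Omega$ whose closure misses the rest of the spectrum. Thus $\Delta(\partial\Omega)$ misses $[-2,2]$, and $Q$ has zeros in $\HH$ both in $\Omega$ and outside its closure. These properties persist for $b$ near $b_*$. So $\sigma\cap\HH$ is disconnected for such $b$. It remains to show that there is exactly one branch.

Let $\alpha<b<\alpha+\varepsilon$. By Lemma \ref{lem-alpha}, $P$ has no zero on $S=(-\infty,0]$, so there is no branch there. On $(0,\infty)$, the function $U$ decreases from $0$ up to the positive zero of $P$, and then increases to $+\infty$. Hence it has a single zero $x_+$, and $P(x_+)\ne0$. By \eqref{eq-d}, $d(x_+)=2$, so there is exactly one branch. After shrinking $\varepsilon$, this proves (7).

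At $b=\beta$ there are only the two branches found in Step 1. So $\la_-$ is a simple zero of $P$, and it is the only zero on $(-\infty,0]$. Also $\sigma\cap[0,\infty)=\{0,2c\}$, with $d(0)=1$ and $d(2c)=2$. These are the orders of $Q$ at the two points, so \eqref{eq-d0} shows that $D$ has no zero on $[0,\infty)$. Fix $\rho$ larger than the moduli of all zeros of $P$. By continuity, there is $\delta>0$ such that for $\beta-\delta\le b<\beta$:
\begin{itemize}
\item $P(0)>0$, and $P$ has exactly one negative zero $\la_-$, which is simple;
\item $D\neq0$ on $[0,\rho]$, and $P>0$ on $[\rho,\infty)$.
\end{itemize}
For such $b$ we have $Q>0$ on $(0,\infty)$, so $\sigma$ misses $(0,\rho]$ by \eqref{eq-id}. The function $U$ is therefore positive near $0$, has no zero on $(0,\rho]$, and increases beyond $\rho$. Thus $\sigma$ misses all of $(0,\infty)$, and the only branch is the one at $\la_-$. After shrinking $\delta$, this proves (8).
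\end{proof}

\end{document}
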